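# A short proof of the Gan–Li regularity theorem, without the Noetherian hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gan and Li proved that finitely generated modules over a locally Noetherian graded category with a suitable inductive functor have finite Castelnuovo–Mumford regularity. They deduced finiteness of regularity for $\mathrm{FI}^d$, $\mathrm{OI}^d$, $\mathrm{FI}_d$ and $\mathrm{OI}_d$ over every commutative Noetherian ring. We prove their theorem by applying one inequality to a minimal counterexample. We also show that the Noetherian hypothesis holds automatically, which answers their Question I and removes Gröbner theory from the applications.

## 1. Introduction

### Definitions

Let $k$ be a commutative Noetherian ring. Let $\mathcal C$ be a small category with finite morphism sets, such that the relation $x\le y \iff \mathcal C(x,y)\neq\emptyset$ is a partial order. Assume that there is a rank function $|\cdot|:\operatorname{Ob}\mathcal C\to\mathbb N$ with finite fibres such that $x<y$ implies $|x|<|y|$. The locally finite, locally bounded graded categories of [GL1] satisfy these conditions, because their intervals are finite and their covering relations raise the rank by one.

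A *module* is a functor $V:x\mapsto V_x$ from $\mathcal C$ to $k$-modules. A module is *free* if it is a direct sum of modules $M(x)=k\mathcal C(x,-)$. It is *finitely generated* if it is a quotient of a finite such sum. Put
$$H_0(V)_x=V_x\Big/\sum_{y<x}k\mathcal C(y,x)\cdot V_y,$$
and let $H_i$ be the left derived functors of $H_0$. Define
$$\deg V=\sup\{|x|:V_x\ne0\},\qquad \operatorname{gd}V=\deg H_0(V),\qquad \operatorname{reg}V=\sup_{i\ge0}\,(\deg H_i(V)-i),$$
with $\deg 0=-1$. By induction on rank, $\operatorname{gd}V\le n$ if and only if $V$ is generated in ranks at most $n$.

Let $F$ be an exact endofunctor of the category of modules, with a natural map $\theta_V:V^{\oplus d}\to FV$. Write
$$KV=\ker\theta_V,\qquad DV=\operatorname{coker}\theta_V .$$
Following [GL1], $F$ is an *inductive functor of multiplicity $d$* if:

- **(I1)** for every object $x$, the module $FM(x)$ is finitely generated and $KM(x)=0$;
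- **(I2)** for every nonzero module $V$, we have $\operatorname{gd}DV=\operatorname{gd}V-1$, where $\infty-1=\infty$.

### Results

**Theorem A.** *Suppose that $\mathcal C$ has an inductive functor $F$.*

*(a) Every finitely generated module is Noetherian.*

*(b) If $\operatorname{reg}FM(x)\le|x|$ for all $x$, then every finitely generated module has finite regularity.*

**Theorem B.** *Let $\mathcal C=\mathcal C_1\times\dots\times\mathcal C_m$, where each $\mathcal C_a$ is $\mathrm{FI}_{d_a}$ or $\mathrm{OI}_{d_a}$ for some $d_a\geq 1$. Then every finitely generated module is Noetherian and has finite regularity. In particular, this holds for $\mathrm{FI}^d$, $\mathrm{OI}^d$, $\mathrm{FI}_d$ and $\mathrm{OI}_d$.*

### Previous work

Gan and Li [GL1, Theorem 1.2] proved Theorem A(b) with the conclusion of (a) as an additional hypothesis. They applied it to the four families above [GL1, Theorem 1.3], taking Noetherianity from the Gröbner theory of Sam and Snowden [SS1]. They had earlier treated shift functors of multiplicity one [GL2]. Question I of [GL1] asks whether (a) holds for $d>1$.

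More is known for particular categories.

- For $\mathrm{FI}$, Noetherianity over Noetherian rings is due to Church, Ellenberg, Farb and Nagpal [CEFN], and Li [L] gave homological proofs. Church and Ellenberg [CE] bounded the regularity explicitly, and Church [Ch] gave a very short proof of their bound.
- For $\mathrm{FI}^d$, finite regularity holds for all modules presented in finite degrees [GL3], and Gan and Ta [GT] gave a bound.
- Bounds are also known for $\mathrm{OI}$ [GL4] and for $\mathrm{FI}_d$ in characteristic zero [SS2].

To my knowledge, [GL1] contains the only previous proof of the general criterion. The same is true of finite regularity for $\mathrm{FI}_d$ and $\mathrm{OI}_d$, with $d>1$, over arbitrary Noetherian rings.

### What is new

The difficulty is the kernel $KV$. Induction on the generating degree controls $DV$, but it says nothing about $KV$. For $\mathrm{FI}$ and $\mathrm{FI}^d$, the proofs in [Ch, GT] use the fact that many morphisms act as zero on the summands of $KV$. The axioms provide no such structure.

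The proof in [GL1] avoids the kernel by introducing $2^d$ partial cokernels $D_SV$ and choosing a "maximal nil subset" $S$. It then filters $D_SV$, builds a tree of quotients of $V$, and proves that this tree is finite.

We never need to show first that $KV$ has finite regularity. If $V$ is a minimal counterexample, the homology of $KV$ is bounded by that of $V$, up to a fixed error. In turn, the $i$-th homology of $V$ depends on the homology of $KV$ only through degree $i-1$. An induction on $i$ then finishes the proof. This needs no partial cokernels, nil subsets, trees or spectral sequences.

Theorem A(a) is, to my knowledge, new for $d>1$. Its proof is a few lines long, and it makes Theorem B independent of Gröbner bases and Higman's lemma. Like [GL1], we prove finiteness and do not give a bound in terms of a presentation.

Sections 2 and 3 prove Theorem A, and Section 4 proves Theorem B. Section 5, which is not needed for either, recovers the other two main theorems of [GL1]. No result from the cited papers is used in the proofs.

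## 2. Noetherianity

Since $F$ is exact, (I1) shows that $F$ and $D$ preserve finite generation. For a short exact sequence $0\to U\to V\to W\to0$, the snake lemma gives an exact sequence
$$0\to KU\to KV\to KW\to DU\to DV\to DW\to0. \tag{1}$$
Li [L] used this sequence to prove Noetherianity for $\mathrm{FI}$, after a separate analysis of torsion. We combine it instead with Cohen's device [Co] of choosing a maximal ideal, here a submodule, among those that are not finitely generated.

**Proof of Theorem A(a).** Let $V$ be finitely generated. We use induction on $\operatorname{gd}V$, the case $V=0$ being trivial. By (I2) and induction, $DV$ is Noetherian.

Suppose that $V$ has a submodule that is not finitely generated. The union of a nonempty chain of such submodules is not finitely generated, since a finite generating set would lie in one member of the chain. By Zorn's lemma there is a maximal such submodule $U$.

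Every submodule properly containing $U$ is finitely generated, so $V/U$ is Noetherian. Hence $K(V/U)\subseteq(V/U)^{\oplus d}$ is Noetherian. The exact sequence
$$K(V/U)\to DU\to DV$$
now shows that $DU$ is Noetherian. By (I2), $\operatorname{gd}U=\operatorname{gd}DU+1<\infty$.

Thus $U$ is generated by finitely many of its values $U_x$. Each $U_x\subseteq V_x$ is a finitely generated $k$-module, because morphism sets are finite and $k$ is Noetherian. So $U$ is finitely generated, a contradiction. ∎

## 3. Regularity

In this section we assume that $\operatorname{reg}FM(x)\le|x|$ for all $x$. Put
$$r_i(V)=\max_{0\le j\le i}\,(\deg H_j(V)-j)\quad(i\ge0),\qquad r_{-1}(V)=-1 .$$
Then $\operatorname{gd}V=r_0(V)\le r_1(V)\le\cdots$, and the supremum of this sequence is $\operatorname{reg}V$. A free module $P$ has $r_i(P)=\operatorname{gd}P$ for all $i\ge0$.

For a short exact sequence $0\to X\to Y\to Z\to0$ and $i\ge0$, the long exact homology sequence gives
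$$r_i(X)\le\max\{r_i(Y),\ r_{i+1}(Z)+1\}, \tag{2}$$
$$r_i(Y)\le\max\{r_i(X),\ r_i(Z)\}, \tag{3}$$
$$r_{i+1}(Z)\le\max\{r_{i+1}(Y),\ r_i(X)-1\}. \tag{4}$$

For $\mathrm{FI}$ and $\mathrm{FI}^d$, the next inequality also follows from the long exact sequences of [Ch, GT]. Its case $KV=0$ is close to an estimate in [GL1, §4].

**Lemma.** *For every finitely generated $V$ and every $i\ge0$,*
$$r_i(V)\le\max\{r_i(DV)+1,\ r_{i-1}(KV)\}.$$

*Proof.* We use induction on $i$, for all $V$ at once. Let $c$ be the right-hand side. By (I2), $\operatorname{gd}V\le c$, which settles the case $i=0$.

Let $i\ge1$. Choose an exact sequence $0\to U\to P\to V\to0$ with $P$ finitely generated and free, and with $\operatorname{gd}P\le c$. The module $U$ is finitely generated by Theorem A(a), and $KU\subseteq KP=0$. The sequence
$$0\to P^{\oplus d}\to FP\to DP\to0$$
is exact and $\operatorname{reg}FP\le c$, so (4) gives $\operatorname{reg}DP\le c$.

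Split (1) into the short exact sequences
$$0\to B\to DP\to DV\to0,\qquad 0\to KV\to DU\to B\to0 .$$
Applying (2) to the first gives $r_{i-1}(B)\le c$. Applying (3) to the second gives $r_{i-1}(DU)\le c$. Since $KU=0$, the induction hypothesis gives $r_{i-1}(U)\le c+1$. Finally, (4) gives
$$r_i(V)\le\max\{\operatorname{gd}P,\ r_{i-1}(U)-1\}\le c. \qquad ∎$$

**Proof of Theorem A(b).** Suppose that some finitely generated module has infinite regularity, and choose one of least generating degree. By Theorem A(a), it has a submodule that is maximal among those whose quotient has infinite regularity. Let $V$ be that quotient. Then $\operatorname{reg}V=\infty$, while (I2) and our two choices give
$$\operatorname{reg}DV<\infty,\qquad \operatorname{reg}(V/W)<\infty\ \text{ for every nonzero }W\subseteq V .$$

Intersect $KV$ with the chain $0\subset V\subset V^{\oplus2}\subset\dots\subset V^{\oplus d}$. This gives a filtration of $KV$ whose nonzero factors are isomorphic to submodules $W_1,\dots,W_e$ of $V$, where $0\le e\le d$. Choose an integer $c$ greater than $\operatorname{reg}DV$ and greater than every $\operatorname{reg}(V/W_s)$.

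By (2), $r_i(W_s)\le\max\{r_i(V),c\}$ for all $s$ and all $i\geq 0$. Hence (3) gives
$$r_i(KV)\le\max\{r_i(V),c\}.$$
The Lemma now yields $r_0(V)\le c$ and
$$r_{i+1}(V)\le\max\{c,\ r_i(KV)\}\le\max\{c,\ r_i(V)\}\qquad(i\ge0).$$
Therefore $r_i(V)\le c$ for all $i$. So $\operatorname{reg}V\le c$, a contradiction. ∎

## 4. The combinatorial categories

The objects of $\mathrm{FI}_d$ are the sets $[n]=\{1,\dots,n\}$ for $n\ge0$. A morphism is an injection together with a colouring of the complement of its image by $[d]$. In a composite, the colours of the first morphism are carried forward by the second injection, and the colours of the second morphism are kept. The subcategory $\mathrm{OI}_d$ allows only increasing injections. We have $\mathrm{FI}=\mathrm{FI}_1$ and $\mathrm{OI}=\mathrm{OI}_1$, and $\mathrm{FI}^d$ and $\mathrm{OI}^d$ are their $d$-fold products.

**Proof of Theorem B.** We check the hypotheses of Theorem A for the shift functors used in [GL1, §5]. Identify the objects of $\mathcal C$ with $\mathbb N^m$, ranked by the sum of coordinates. Let $e_1,\dots,e_m$ be the standard basis.

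Let $\iota_a:\mathcal C\to\mathcal C$ add a new least point to the $a$-th set, and extend each morphism by sending the new point to the new point. Put $\Sigma_aV=V\circ\iota_a$. For $\ell\in[d_a]$, let $\eta_{a,\ell}:y\to y+e_a$ include the old points and give the new point colour $\ell$. This morphism is natural in $y$, so it induces a natural map $V\to\Sigma_aV$. Together these maps define
$$\theta_V:V^{\oplus d}\to FV:=\bigoplus_{a=1}^m\Sigma_aV,\qquad d=d_1+\dots+d_m .$$
The functor $F$ is exact and commutes with direct sums. Every object of positive rank has the form $y+e_a$, so
$$\deg FT=\deg T-1\quad\text{for every module }T\ne0. \tag{5}$$

*Free modules.* The value of $\Sigma_aM(x)$ at $y$ has basis $\mathcal C(x,y+e_a)$. Sort these morphisms by what happens at the new point. Either it has a colour $\ell$, or it is the image of a point $p$ of the $a$-th set of $x$. In the ordered case, $p$ must be the least point.

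Composition with a morphism $\iota_a(g)$ preserves $\ell$ or $p$, so each type spans a direct summand. The map induced by $\eta_{a,\ell}$ identifies $M(x)$ with the summand of type $\ell$. Deleting $p$ and the new point identifies the summand of type $p$ with $M(x-e_a)$. Hence $KM(x)=0$ and
$$FM(x)\cong M(x)^{\oplus d}\oplus DM(x),$$
where $DM(x)$ is a finite, possibly empty, direct sum of modules $M(x-e_a)$. This proves (I1) and $\operatorname{reg}FM(x)\le|x|$.

*Generating degrees.* Let $V\ne0$. The functor $D$ is right exact and commutes with direct sums, so the description of $DM(x)$ gives $\operatorname{gd}DV\le\operatorname{gd}V-1$.

For the reverse inequality, let $T=H_0(V)$. Every morphism between distinct objects acts as zero on $T$ and on $FT$. Thus $\theta_T=0$ and $DT=FT=H_0(FT)$. Since $DV$ surjects onto $DT$, (5) gives
$$\operatorname{gd}DV\ge\operatorname{gd}DT=\deg FT=\deg T-1=\operatorname{gd}V-1 .$$
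This proves (I2), including the case $\operatorname{gd}V=\infty$. Theorem A now applies. ∎

## 5. The other two theorems of Gan and Li

### The induction principle

Let $F$ be any inductive functor. For $S\subseteq[d]$, let $D_SV$ be the cokernel of the restriction of $\theta_V$ to the summands indexed by $S$. Call $S$ *nil* for $V$ if this restriction is injective. The empty set is nil, so maximal nil subsets exist. The following is [GL1, Theorem 1.1] without its Noetherian hypothesis.

**Theorem C.** *Let $\mathcal P$ be a class of finitely generated modules containing $0$. Then $\mathcal P$ contains all finitely generated modules if and only if both of the following hold:*

1. *$\mathcal P$ is closed under extensions;*
2. *if $V$ is finitely generated, $S$ is a maximal nil subset for $V$, and $D_SV\in\mathcal P$, then $V\in\mathcal P$.*

*Proof.* Necessity is clear. Suppose that the conditions hold and that some finitely generated module is not in $\mathcal P$. As in the proof of Theorem A(b), choose a finitely generated $V\notin\mathcal P$ such that $DV\in\mathcal P$ and $V/W\in\mathcal P$ for all nonzero $W\subseteq V$.

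Let $S$ be a maximal nil subset for $V$. For $t\notin S$, the $t$-th summand of $V^{\oplus d}$ induces a map $\varphi_t:V\to D_SV$. This map is not injective, since otherwise $S\cup\{t\}$ would be nil.

The kernel of $D_SV\twoheadrightarrow DV$ is $\sum_{t\notin S}\operatorname{im}\varphi_t$. Its partial sums filter it with factors of the form $V/W$ with $W\ne0$. Condition 1 gives $D_SV\in\mathcal P$. Condition 2 then gives $V\in\mathcal P$, a contradiction. ∎

### Linear resolutions of truncations

Let $\mathcal C$ be as in Theorem B. Write $\tau_nV$ for the submodule of $V$ consisting of its values in ranks at least $n$. For a module $N$ over the group algebra of $G_x=\mathcal C(x,x)$, put $I_x(N)=M(x)\otimes_{kG_x}N$. Finitely generated direct sums of these modules are relative projective in the sense of [GL1]. The following therefore contains [GL1, Theorem 1.4].

**Theorem D.** *Let $V$ be finitely generated, and let $n\in\mathbb N$ satisfy $n\ge\operatorname{reg}V$. Then $\tau_nV$ has a resolution $Q_\bullet$ in which $Q_i$ is a finitely generated direct sum of modules $I_x(N)$ with $|x|=n+i$, and $H_0(Q_i)\cong H_i(\tau_nV)$. In particular, $H_i(\tau_nV)$ is concentrated in rank $n+i$.*

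*Proof.* The first step follows [GT], and the rest follows [GL1].

We claim that $r_i(T)\le\deg T$ for every finitely generated $T$ of finite degree. This is trivial if $T=0$ or $i=-1$. Otherwise $\deg DT\le\deg T-1$ by (5), and $\deg KT\le\deg T$. The claim then follows from the Lemma by induction on $i+\deg T$. Hence $\operatorname{reg}(V/\tau_nV)\le n-1$, and (2) gives $\operatorname{reg}\tau_nV\le n$.

The group $G_x$ acts freely on each $\mathcal C(x,y)$, so $I_x$ is exact. It takes free modules to free modules, and $H_0(I_x(N))$ is $N$ placed at $x$. Applying $I_x$ to a free resolution of $N$ shows that $H_j(I_x(N))=0$ for $j>0$.

Now let $W$ be a finitely generated module that vanishes in ranks below $n$ and has $\operatorname{reg}W\le n$. The natural map
$$Q=\bigoplus_{|x|=n}I_x(W_x)\longrightarrow W$$
is bijective in ranks at most $n$, and both modules are generated in rank $n$. It is therefore surjective and an isomorphism on $H_0$. Its kernel $W'$ is finitely generated and vanishes in ranks below $n+1$. The long exact sequence gives $H_j(W')\cong H_{j+1}(W)$ for all $j\ge0$, so $\operatorname{reg}W'\le n+1$.

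Start with $W=\tau_nV$ and repeat this construction with $(W',n+1)$ in place of $(W,n)$. The successive modules $Q$ form the required resolution. ∎
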